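\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem,amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sB}{\mathsf{B}}
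\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\EEC}{\mathrm{EEC}}
\newcommand{\vol}{\mathrm{vol}}

\title{Sharp Finite Sample Covering Rates for Confidence Bands\\ Based on the Gaussian Kinematic Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Telschow and Schwartzman built simultaneous confidence bands from the Gaussian kinematic formula for $t$-processes (tGKF) and bounded the limit of their covering error as the sample size $N$ tends to infinity. For the mean of a smooth, possibly non-Gaussian process on a domain of any dimension, we prove that this limit is approached at the rate $1/N$, without logarithmic factors and uniformly in the level $\alpha$. Both the variance and the Lipschitz-Killing curvatures are estimated from the sample. Apart from smoothness and moment conditions, we need a density condition only for the one-dimensional marginals of the process.

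For $\alpha$ down to any power of $1/N$ the finite sample error is $O(\alpha q^6/N)$, where $q$ is the critical value, and it is $O(\alpha q^4/N)$ for symmetric processes. We find the leading constants for small $\alpha$, which shows that both bounds are optimal. They are averages of the squared skewness and of the excess kurtosis over the domain. An example shows that without the density condition the error can be as large as $N^{-1/2}$.
\end{abstract}
\tableofcontents

\section{Introduction}
A simultaneous confidence band (SCB) for the mean of functional data requires a quantile of the maximum of a studentized process. \citet{TS2019} proposed to obtain it from the expected Euler characteristic (EEC) of the excursion sets of a $t$-process. By the Gaussian kinematic formula (tGKF), the EEC depends on the unknown covariance only through finitely many Lipschitz-Killing curvatures (LKCs), which are estimated from the residuals. Let $P_N(\alpha)$ be the probability that this band, with nominal level $1-\alpha$, fails to cover. Their main result, Theorem 2, specialised to the mean in their Theorem 3, states that for small $\alpha$
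\begin{equation}\label{eq:TS}
 \lim_{N\to\infty}|P_N(\alpha)-\alpha|\le \exp\big(-\tfrac12(1+\sigma_c^{-2})q_\alpha^2\big)\,.
\end{equation}
Here $q_\alpha$ is the limiting critical value and $\sigma_c^2$ is the critical variance of \citet{TTA2005}. The limit in \eqref{eq:TS} is a property of the limiting Gaussian process alone. It gives no information at any finite $N$, and it is the same whether one uses the formula for $t$-processes or the one for Gaussian processes. Yet the method was designed for small samples. The related bands of \citet{LR2023} and \citet{Imai2026} are also justified by limit theorems.

Two lines of work give rates for maxima. The first is Gaussian approximation over rectangles. For bounded vectors in $\R^p$ with an arbitrary correlation matrix, \citet{CCKK2026} bound the error by a multiple of $N^{-1/2}\log p$ times the expected maximum of the Gaussian vector. For a bounded smooth process on a fine grid this gives $N^{-1/2}\log N$. The second line is Edgeworth expansion in high dimensions, see \citet{Koike2024} for sums and \citet{Das2026} for self-normalized sums. It reaches the order $1/N$ up to logarithms. However, it requires the eigenvalues of the correlation matrix to stay away from zero, which fails for a continuous process on fine grids. It also requires Stein kernels or joint Cram\'er conditions. For smooth fields, \citet{Chamandy2008} corrected the EEC of a non-studentized sum for non-Gaussianity; their approximation concerns the EEC and not the excursion probability.

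The main contribution of this article is Theorem \ref{thm:main}. It shows that $P_N(\alpha)$ is within $C/N$ of its limit, and within $C\alpha q_\alpha^6/N$ when $\alpha\ge N^{-K}$ for a fixed $K$. Thus the limit can be removed from \eqref{eq:TS} at this cost. The theorem also gives the leading term for small $\alpha$. Skewness lowers the covering rate, as seen in the simulations of \citet{TS2019}. For symmetric processes, positive excess kurtosis raises it. For Gaussian data the leading term vanishes for the tGKF but not for the Gaussian formula. The numerical constants are those of the scalar Student statistic \citep{Hall1992}. The effect of skewness on many simultaneous two-sided $t$-tests was studied by \citet{FHY2007}.

The main obstacle is that the maximum is not a smooth functional. We first show that a Gaussian excursion probability can be differentiated twice in Lipschitz directions, with bounds that do not depend on the number of grid points. Next we add to the normalized sum a noise of size $N^{-1/2}$ whose characteristic function has compact support. This gives an Edgeworth expansion without any Cram\'er condition. Finally we remove the noise. To first order an observation moves the maximum only through its value at the maximiser, and this is why a condition on the marginals suffices. A similar phenomenon is known for symmetric statistics, where Cram\'er's condition is needed only for the linear part \citep{BGZ1997}.

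\paragraph{Organisation of the Article}
Section \ref{sec:SCB} introduces the model, the assumptions and the band. Section \ref{sec:rates} states the results and discusses their scope. All proofs are in the appendix.

\section{Simultaneous Confidence Bands}\label{sec:SCB}
\subsection{Functional Signal-Plus-Noise Model}
A functional central limit theorem alone cannot yield a rate, since it tolerates a standardized bias that vanishes arbitrarily slowly. We therefore work in the model to which \citet{TS2019} apply \eqref{eq:TS}. Let $\cS\subset\R^D$, $D\ge1$, be a non-empty compact set which is the closure of its interior and has a piecewise $\cC^2$-boundary. Let $O\supset\cS$ be a bounded open set with smooth boundary. We observe
\[
 Y_n(s)=\mu(s)+\sigma(s)Z_n(s)\,,\qquad s\in\cS\,,\quad n=1,\dots,N\,,
\]
where $N>D+1$, $\sigma>0$, and the $Z_n$ are independent copies of a process $Z$ on $O$ with mean zero, variance one and covariance function $\fc$. We use the following assumptions.
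\begin{enumerate}[align=left,leftmargin=1.6cm]
\item[\textbf{(A1)}] $Z$ has smooth paths, and $\EE\|Z\|_{\cC^r(\bar O)}^p<\infty$ for all $r$ and $p$.
\item[\textbf{(A2)}] $\Lambda(s)=\mathrm{cov}[\nabla Z(s)]$ is positive definite on $O$, and $|\fc(s,s')|<1$ for $s\ne s'$.
\item[\textbf{(A3)}] For each $p\ge2$ there is $C_p$ such that $\EE|Q|^p\le C_p(\EE Q^2)^{p/2}$ for every polynomial $Q$ of degree at most two in finitely many values of $Z$.
\item[\textbf{(A4)}] $\sup_{s\in O}\int_\R|\EE e^{\mathrm{i}tZ(s)}|^{n_0}\,dt<\infty$ for some integer $n_0$.
\end{enumerate}

\begin{remark}
By Plancherel's theorem, \textbf{(A4)} holds if the variables $Z(s)$ have uniformly bounded densities. Given \textbf{(A1)}, Assumption \textbf{(A3)} is automatic if $Z$ takes values in a finite dimensional space, for example after linear smoothing from a fixed grid. By hypercontractivity it holds for Gaussian processes and for polynomials of them, such as centred $\chi^2$-processes. It also holds for expansions with independent standardized scores $A_j$, provided that $\sup_j\EE|A_j|^p<\infty$ for all $p$ and $\inf_j\{\EE A_j^4-(\EE A_j^3)^2\}>1$. Indeed, $Q-\EE Q$ is then the orthogonal sum of a linear form in the $A_j$, a linear form in the $A_j^2-A_j\EE A_j^3-1$ and an off-diagonal quadratic form, and the inequalities of \citet{Whittle1960} apply to each.
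\end{remark}

Let $G$ be the centred Gaussian process with covariance $\fc$, and put $\|G\|_\infty=\max_\cS|G|$. We write $\kappa_3(s)=\EE Z(s)^3$, $\kappa_4(s)=\EE Z(s)^4-3$ and
\[
 \vol(A)=\int_A\sqrt{\det\Lambda(s)}\,ds\,,\qquad \langle f\rangle=\frac1{\vol(\cS)}\int_\cS f(s)\sqrt{\det\Lambda(s)}\,ds\,.
\]
We call $Z$ \emph{symmetric} if the processes $Z$ and $-Z$ have the same law.

\subsection{Estimation of the LKCs and of the Quantile}
Let $L=(L_0,\dots,L_D)$ be the LKCs of $\cS$ in the metric $\Lambda$, see \citet{AT2007}. In particular $L_D=\vol(\cS)>0$. Let $\hat\fc$ be the sample covariance function of $Z_1,\dots,Z_N$, and let $H^r$ be the Sobolev space of order $r$ on $O$. Throughout, the estimator $\hat L$ of $L$ is assumed to satisfy
\begin{enumerate}[align=left,leftmargin=1.6cm]
\item[\textbf{(L)}] For some $r$ there is a $\cC^2$-map $\cL$, defined on a neighbourhood of $\fc$ among the symmetric kernels in $H^r\otimes H^r$, such that $\cL(\fc)=L$, and $\hat L=\cL(\hat\fc)$ whenever $\hat\fc$ lies in this neighbourhood.
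\end{enumerate}
The estimators of \citet{TS2019} for $D=1,2$ satisfy \textbf{(L)}. They are integrals of smooth functions of the sample covariance of the gradients of the normed residuals, and this matrix is a smooth function of $\hat\fc$ and its derivatives on the diagonal. The same reasoning covers plug-in curvature integrals in higher dimensions.

The Gaussian Euler characteristic densities are $\rho_0=1-\Phi$ and $\rho_d=(2\pi)^{-d/2}\mathrm{He}_{d-1}\,\phi$ for $d\ge1$, where $\mathrm{He}_k$ is the $k$-th Hermite polynomial. For a $t$-process with $\nu=N-1$ degrees of freedom, $\rho_0^\nu$ is the Student tail function and
\begin{equation}\label{eq:rho}
 \rho_d^\nu(t)=(2\pi)^{-(d+1)/2}(1+t^2/\nu)^{-(\nu-1)/2}\,\mathrm{He}_{d-1,\nu}(t)\,,\qquad d\ge1\,.
\end{equation}
Here $\mathrm{He}_{d-1,\nu}$ is a polynomial of degree $d-1$ whose coefficients differ from those of $\mathrm{He}_{d-1}$ by $O(1/\nu)$, see \citet{Worsley1994}. The tGKF band is $\hat\mu_N\pm\hat q_\alpha\hat\sigma_N/\sqrt N$, where $\hat\mu_N$ and $\hat\sigma_N^2$ are the sample mean and the unbiased sample variance, and
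\[
 \hat q_\alpha=\sup\Big\{t\ge0:\ \sum_{d=0}^D\hat L_d\,\rho_d^{\nu}(t)\ge\frac\alpha2\Big\}\,,\qquad\sup\emptyset=0\,.
\]
Using $\rho_d$ in place of $\rho_d^\nu$ gives the \emph{GKF band}.

Put $\EEC=\sum_dL_d\rho_d$. Fix any $q_0>0$ with $\EEC'<0$ on $[q_0,\infty)$, and let $\alpha_0=2\,\EEC(q_0)$. For $0<\alpha\le\alpha_0$ let $q_\alpha\ge q_0$ solve $2\,\EEC(q_\alpha)=\alpha$. Then $q_\alpha^2\sim2\log(1/\alpha)$ as $\alpha\to0$. If $\cS$ is an interval, we can choose $q_0$ so small that $\alpha_0\ge1$. We compare
\[
 P_N(\alpha)=\Prb\Big(\exists s\in\cS:\ \sqrt N\,|\hat\mu_N(s)-\mu(s)|>\hat q_\alpha\hat\sigma_N(s)\Big)
 \quad\text{and}\quad P_\infty(\alpha)=\Prb\big(\|G\|_\infty>q_\alpha\big)\,.
\]

\section{Finite Sample Covering Rates}\label{sec:rates}
\subsection{The Rate and the Leading Term}
\begin{theorem}\label{thm:main}
Assume \textbf{(A1-4)} and fix an integer $K\ge1$. The following hold with a constant $C$ that depends neither on $N$ nor on $\alpha$.
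\begin{enumerate}
\item[(i)] $|P_N(\alpha)-P_\infty(\alpha)|\le C/N$ for all $0<\alpha\le\alpha_0$.
\item[(ii)] For $N^{-K}\le\alpha\le\alpha_0$ we have $|P_N(\alpha)-P_\infty(\alpha)|\le C\alpha q_\alpha^6/N$ and
\[
 P_N(\alpha)=P_\infty(\alpha)+\frac{\alpha q_\alpha^6}{18N}\big(\langle\kappa_3^2\rangle+o(1)\big)\,.
\]
\item[(iii)] If $Z$ is symmetric, then in the same range $|P_N(\alpha)-P_\infty(\alpha)|\le C\alpha q_\alpha^4/N$ and
\[
 P_N(\alpha)=P_\infty(\alpha)-\frac{\alpha q_\alpha^4}{12N}\big(\langle\kappa_4\rangle+o(1)\big)\,.
\]
\end{enumerate}
Here $o(1)$ tends to zero as $\alpha\to0$, uniformly in $N\ge\alpha^{-1/K}$. The same statements hold for the GKF band, with $\langle\kappa_4\rangle-3$ in place of $\langle\kappa_4\rangle$.
\end{theorem}

If $\kappa_3$ does not vanish identically on $\cS$, then for every sufficiently small fixed $\alpha$ the quantity $N(P_N(\alpha)-P_\infty(\alpha))$ eventually stays between two positive constants. So neither the rate $1/N$ nor the factor $\alpha q_\alpha^6$ can be improved. Likewise, the bound in (iii) is optimal when $\langle\kappa_4\rangle\ne0$. For Gaussian data the GKF band loses $\alpha q_\alpha^4/(4N)$ in covering probability to leading order, and the $t$-densities remove exactly this term.

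By (i), the limit in \eqref{eq:TS} equals $e(\alpha)=|P_\infty(\alpha)-\alpha|$. Every bound on this limit therefore has a finite sample version.

\begin{corollary}\label{cor:main}
Under \textbf{(A1-4)} we have
\[
 |P_N(\alpha)-\alpha|\le e(\alpha)+C\alpha q_\alpha^6/N\qquad\text{for }N^{-K}\le\alpha\le\alpha_0\,.
\]
If $\cS$ is an interval, the covering probability is at least $1-\alpha-C/N$ for all $N$ and all $\alpha\in(0,1)$.
\end{corollary}

\subsection{The Role of the Assumptions}
Smoothness of the paths, studentization and a random critical value do not suffice to remove lattice effects.

\begin{proposition}\label{prop:lattice}
There is a bounded symmetric process on an interval which satisfies \textbf{(A1-3)} and for which the tGKF band, with the LKC estimator of \citet{TS2019}, obeys
\[
 \liminf_{N\to\infty}\ \sqrt N\sup_{0<\alpha\le\alpha_0}|P_N(\alpha)-P_\infty(\alpha)|>0\,.
\]
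\end{proposition}

\begin{remark}
Theorem \ref{thm:main} asks for more derivatives and moments than \eqref{eq:TS}, although it needs no non-degeneracy of second derivatives. We have not tried to minimise their number, and we do not know whether \textbf{(A3)} can be dropped. For levels below every power of $1/N$ we obtain the absolute bound (i) but no relative bound.
\end{remark}

\appendix
\section{Proofs}
Unless stated otherwise, $N$ is large and $N^{-K}\le\alpha\le\alpha_0$. Bounded $N$ is covered by enlarging the constants. We write $\delta=N^{-1/2}$ and $q=q_\alpha$, so that $q_0\le q\le C\sqrt{\log N}$. Constants $c,C>0$ may change from line to line and do not depend on $N$ or $\alpha$. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$, and an event is negligible if its probability is. We put $\tau=1$ if $Z$ is symmetric and $\tau=q$ otherwise. For a vector $x$ let $M(x)=\max_ix_i$.

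We use the classical tail asymptotics for locally stationary fields (\citealt[Theorem 7.1]{Piterbarg1996}; \citealt[Theorem 2.1]{ChanLai2006}). If $A$ is $\cS$ or a closed cube in $O$, then as $t\to\infty$
\begin{equation}\label{eq:tail}
 \Prb\big(\max_AG>t\big)\sim\vol(A)\rho_D(t)\,,\qquad\text{and hence}\qquad\Prb(\|G\|_\infty>t)\sim2\,\EEC(t)\,.
\end{equation}
For the second relation, note that $G(s)-G(s')$ has variance at most $4-c$ on $\cS^2$. By the Borell-TIS inequality, the probability that both $G$ and $-G$ exceed $t$ is therefore of smaller order.

\subsection{Derivatives of Gaussian Excursion Probabilities}
Let $U$ be a centred Gaussian vector with unit variances and invertible covariance matrix $\Sigma=(c_{ij})$. Put
\[
 |h|_\Sigma=(h^T\Sigma^{-1}h)^{1/2}\,,\qquad \|h\|_L=\|h\|_\infty+\max_{i\ne j}\frac{|h_i-h_j|}{\sqrt{1-c_{ij}}}\,,\qquad\Pi(y)=\Prb\big(M(U+y)>q\big)\,.
\]
Let $f_i=\partial_i\Pi$, $f=\sum_if_i$ and $f_{ij}=-\partial_{ij}\Pi$ for $i\ne j$. The functions $f_i(y)$ and $f_{ij}(y)$ are the integrals of the density $z\mapsto\phi_\Sigma(z-y)$ over the faces $\{z_i=q\}$ and $\{z_i=z_j=q\}$ of the orthant $\{M(z)\le q\}$. In particular they are non-negative. The first step of the next proof is the argument of \citet{Nazarov2003}. Related formulas for higher derivatives in terms of faces appear in \citet{FKLZ2023}.

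\begin{lemma}\label{lem:gauss}
Let $c_1=q_0^2/4$. Suppose that $\EE\|U\|_\infty\le C_0$ and that $\Pi(y)\le\min(C_0\alpha,1-1/C_0)$ for $\|y\|_\infty\le c_1/q$. Then the following hold, with constants depending only on $q_0$, $C_0$ and $k$.
\begin{enumerate}
\item[(i)] For $\|y\|_\infty\le c_1/q$ and every set $I$ of indices,
\[
 \sum_{i\in I}f_i\le(q+C)\,\Prb\big(\max_{i\in I}(U_i+y_i)>q\big)\,,\qquad f\ge(q-C)\Pi\,,\qquad\sum_{i\ne j}(1-c_{ij})f_{ij}\le Cq\alpha\,.
\]
\item[(ii)] Let $\|y\|_\infty\le c_1/(2q)$, $\|h^l\|_L\le1$ for $1\le l\le k$, and $|h^l|_\Sigma\le q$ for $3\le l\le k$. Then
\[
 D^k\Pi(y)[h^1,\dots,h^k]=q^{k-1}\sum_if_i(y)\,h_i^1\cdots h_i^k+O(q^{k-1}\alpha)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the points $z+t\Sigma_{\cdot i}$ with $t>0$ and $z$ in the relative interior of the $i$-th facet. These sets are disjoint for different $i$, because $z$ is the nearest point of the orthant in the norm $|\cdot|_\Sigma$. On the $i$-th set the $i$-th coordinate exceeds $q$. The vector $U+y$ falls into it with probability
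\[
 f_i\int_0^\infty e^{-t(q-y_i)-t^2/2}dt\ge\frac{f_i}{q+C}\,.
\]
This proves the first inequality, and in particular $f\le Cq\alpha$.

By the inequality of \citet{Ehrhard1983}, $g(t)=\Phi^{-1}\big(\Prb(M(U+y)\le q+t)\big)$ is concave. The median of $M(U+y)$ is at most $C$, so Gaussian isoperimetry gives $g(t)\ge q+t-C$ when $q+t\ge C$. Thus $g'\ge1$. Using $\Pi\le1-1/C_0$ for bounded $q$, we also get $g(0)\ge q-C$. At $t=0$ it follows that
\[
 f=g'\phi(g)\ge g\,(1-\Phi(g))\ge(q-C)\Pi\,,\qquad D^2\Pi[\mathbf1,\mathbf1]=-(\Phi\circ g)''\ge gg'f\ge(q-C)f\,.
\]
The last step is clear if $g(0)\ge0$. If $g(0)<0$, it holds because $q$, $|g(0)|$ and $g'(0)=f/\phi(g(0))$ are then bounded.

Integrating $\sum_jc_{ij}\partial_{y_j}\phi_\Sigma(z-y)=(z_i-y_i)\phi_\Sigma(z-y)$ over the $i$-th facet gives $\sum_jc_{ij}\partial_{ij}\Pi=(q-y_i)f_i$. We use this to eliminate $\partial_{ii}\Pi$ and obtain
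\begin{equation}\label{eq:hess}
 D^2\Pi[h,h']=\sum_i(q-y_i)h_ih_i'f_i-\sum_{i<j}\vartheta_{ij}f_{ij}\,,
\end{equation}
where $\vartheta_{ij}=(1-c_{ij})(h_ih_i'+h_jh_j')-(h_i-h_j)(h_i'-h_j')$. Note that $|\vartheta_{ij}|\le3(1-c_{ij})\|h\|_L\|h'\|_L$. Taking $h=h'=\mathbf1$ yields $\sum_{i\ne j}(1-c_{ij})f_{ij}\le Cf$, which completes (i).

Let $|v^1|_\Sigma,\dots,|v^p|_\Sigma\le1$. The derivative of $\phi_\Sigma(z-y)$ in these directions is $\phi_\Sigma(z-y)$ times a polynomial with bounded coefficients in the variables $\ell_l=(v^l)^T\Sigma^{-1}(z-y)$. The polynomial is at most $C\sum_l\cosh\ell_l$ in modulus, and $\phi_\Sigma(z-y)e^{\pm\ell_l}\le C\phi_\Sigma(z-y\mp v^l)$. Therefore
\[
 |D^pf_i(y)[v^1,\dots,v^p]|\le C\sum_{l,\pm}f_i(y\pm v^l)\,,
\]
and the same holds for $f_{ij}$. Apply this with vectors $ch^l/q$, $l\ge3$, and use (i). For any $p$ of the directions $h^3,\dots,h^k$ we get
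\[
 \sum_i|D^pf_i|+\sum_{i<j}(1-c_{ij})|D^pf_{ij}|\le Cq^{p+1}\alpha\,.
\]
Differentiating \eqref{eq:hess} in the directions $h^3,\dots,h^k$ now gives, for $k\ge2$,
\[
 D^k\Pi[h^1,\dots,h^k]=q\,D^{k-1}\Pi[h^1h^2,h^3,\dots,h^k]+O(q^{k-1}\alpha)\,,
\]
where $h^1h^2$ is the coordinatewise product. Since $\|h^1h^2\|_L\le1$, (ii) follows by induction on $k$.
\end{proof}

\subsection{An Edgeworth Expansion in Growing Dimension}
\begin{lemma}\label{lem:edge}
Let $m\le N^{1/100}$. Let $\zeta\in\R^m$ be centred with identity covariance and $\EE|t^T\zeta|^p\le C_p|t|^p$ for all $t$ and $p\ge2$. Denote its cumulant tensors by $k_3,k_4$, and let $x_N$ be $\delta$ times the sum of $N$ independent copies. There is $c_0\in(0,1)$, depending only on $C_3$, with the following property.

Let $\eta$ be a random vector with $\EE|\eta|\le N$ whose characteristic function vanishes for $|t|>c_0\sqrt N$. Let $\gamma\sim\cN(0,I_m)$, with $x_N,\eta,\gamma$ independent. For a Borel function $f:\R^m\to[0,1]$ put $F(z)=\EE f(\gamma+\eta+z)$. Then, uniformly in $f$ and up to negligible terms,
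\[
 \EE f(x_N+\eta)=F(0)+\frac\delta6D^3F(0)[k_3]+\frac{\delta^2}{24}D^4F(0)[k_4]+\frac{\delta^2}{72}D^6F(0)[k_3\otimes k_3]+O\big(N^{-5/4}F(0)\big)
\]
and $\EE f(x_N+\eta)\le CF(0)$.
\end{lemma}

\begin{proof}
We use the expansion of \citet{Bergstrom1951}, with a number of terms that grows with $N$. Let $\sP$ and $\sG$ be the laws of $\delta\zeta$ and $\delta\gamma$. With $J=\lceil N^{1/10}\rceil$ put
\[
 \beta_j=\binom Nj(\sP-\sG)^{*j}*\sG^{*(N-j)}\,,\qquad \mathsf R=\sP^{*N}-\sum_{0\le j<J}\beta_j\,.
\]
The norm $\|\beta\|_*=\int(1+|x|)\,d|\beta|$ is submultiplicative under convolution. For $1\le j<J$ split $\sG^{*(N-j)}$ into $j$ factors $\cN(0,vI)$, with $1/(2j)\le v\le1$. The first two moments of $\sP$ and $\sG$ agree, and $\EE|\zeta|^p\le C_pm^{p/2}$. Taylor's formula for the Gaussian density therefore gives $\|(\sP-\sG)*\cN(0,vI)\|_*\le Cm^2(j/N)^{3/2}$. Hence
\begin{equation}\label{eq:beta}
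 \|\beta_j\|_*\le\big(Cm^2\sqrt{j/N}\big)^j\le N^{-j/3}\,,\qquad\|\mathsf R\|_*\le C\sqrt m\,.
\end{equation}

\emph{The remainder.} If $a=\delta|t|\le c_0$ and $c_0$ is small, then $|\hat\sP(t)-\hat\sG(t)|\le Ca^3$, and both transforms have modulus at most $e^{-a^2/4}$. Taylor's formula for $z\mapsto z^N$ gives
\[
 |\hat{\mathsf R}(t)|\le\binom NJ(Ca^3)^Je^{-(N-J)a^2/4}\le(CJ/N)^{J/2}\le N^{-J/3}\,.
\]
By Fourier inversion, the convolution of $\mathsf R$ with the law of $\eta$ has a density bounded by $N^{m/2-J/3}$. By \eqref{eq:beta}, its variation outside the ball of radius $N^{A+2}$ is $O(N^{-A})$. As $m=o(J)$ and $A$ is arbitrary, its total variation is negligible.

\emph{The main terms.} By \eqref{eq:beta}, the terms with $j>3A$ contribute $O(N^{-A})$, so it suffices to treat each fixed $j$. The $j$-th term equals $\binom Nj\int F_j\,d(\sP-\sG)^{*j}$, where $F_j(z)=\EE f(\sqrt{1-j/N}\,\gamma+\eta+z)$. Each derivative of $F_j$ is bounded in operator norm, uniformly in $z$ and $m$. Up to $O(N^{-A})$ we may thus replace $F_j$ by its Taylor polynomial at $0$ of a large fixed degree.

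Let $\lambda=N^{1/100}$, and let $\phi_v$ be the density of $\cN(0,vI_m)$. For $|x|\le\lambda$ and $1-j/N\le v\le1$ we have $\|D^k\phi_v(x)\|\le C\lambda^k\phi_1(x)$ and $\|\partial_vD^k\phi_v(x)\|\le C\lambda^{k+2}\phi_1(x)$. The region $|x|>\lambda$ contributes negligibly, since $m\le\lambda$. So, up to negligible terms,
\[
 \|D^kF_j(0)\|\le C\lambda^kF(0)\,,\qquad\|D^kF_j(0)-D^kF(0)\|\le C\lambda^{k+2}F(0)/N\,.
\]
The moments of $(\sP-\sG)^{*j}$ of order $k<3j$ vanish. For $k\ge3j$ the Taylor term of degree $k$ contributes $O\big(N^j(\lambda\sqrt{m/N})^kF(0)\big)=O(N^{j-0.485k}F(0))$. For $j\ge1$ this is $O(N^{-5/4}F(0))$, unless $(j,k)$ is $(1,3)$, $(1,4)$ or $(2,6)$. These three terms are $O(F(0))$. Replacing $F_j$ by $F$ and $\binom N2$ by $N^2/2$ in them costs $O(N^{-5/4}F(0))$ and gives the three stated corrections.
\end{proof}

\subsection{Linearisation of the Band}
\begin{lemma}\label{lem:quantile}
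There are a fixed neighbourhood $\mathcal U$ of $L$ and a deterministic vector $a_\alpha=O(1/q)$ such that, for $\hat L\in\mathcal U$,
\[
 \hat q_\alpha=q+\frac{q^3}{4N}+a_\alpha^T(\hat L-L)+O\Big(\frac qN+\frac{|\hat L-L|^2}q\Big)\,.
\]
For the GKF band the term $q^3/(4N)$ is absent.
\end{lemma}

\begin{proof}
Let $E(t,\ell)=\sum_d\ell_d\rho_d(t)$. Then $-\partial_tE/\phi$ is a polynomial of degree $D$ in $t$, and for $\ell=L$ it is positive on $[q_0,\infty)$. Hence there are $q_1\in(0,q_0)$ and a ball $\mathcal U$ around $L$ such that on $[q_1,\infty)\times\mathcal U$ we have $E\asymp t^{D-1}\phi(t)$, and $F=\log E$ satisfies
\[
 \partial_tF\le-ct\,,\qquad\partial_tF=-t+O(1/t)\,,\qquad\partial_t^j\partial_\ell^kF=O(t^j)\quad(1\le j+k\le2)\,.
\]
After shrinking $\mathcal U$, the equation $2E(Q,\ell)=\alpha$ has a solution $Q(\ell)\ge(q_0+q_1)/2$ with $Q(L)=q$. By implicit differentiation its first two derivatives are $O(1/q)$. This settles the GKF band, with $a_\alpha=\nabla Q(L)$.

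Let $E_N(t,\ell)=\sum_d\ell_d\rho_d^\nu(t)$. Expanding \eqref{eq:rho}, and the Student density for $d=0$, gives
\[
 \log E_N=F+\frac{t^4}{4N}+O(t^2/N)\qquad\text{for }q_1\le t\le\log N\,.
\]
For $t\ge\log N$ the function $E_N$ is uniformly negligible. Put $t_\pm=Q+Q^3/(4N)\pm C_1Q/N$ with $C_1$ large. The bounds on $\partial_tF$ show that $2E_N(t_-,\ell)>\alpha$. They also show that the upper bound $F+t^4/(4N)+Ct^2/N$ is below $\log(\alpha/2)$ at $t_+$ and decreases on $[t_+,\log N]$. Thus $t_-\le\hat q_\alpha\le t_+$ for $\ell=\hat L$. Finally, $Q^3=q^3+O(q)$.
\end{proof}

Fix $r>1+D/2$ for which \textbf{(L)} holds. Let $\HH$ be the direct sum of $H^r$ and the symmetric part of $H^r\otimes H^r$. Put
\[
 V=(Z,Z\otimes Z-\fc)\,,\qquad\XX^{(n)}=\delta\sum_{n<l\le N}V_l\,,\qquad\XX=\XX^{(0)}\,,
\]
where $V_l$ is formed from $Z_l$. Let $V=\sum_k\zeta_k\mathbf v_k$ be the Karhunen-Lo\`eve expansion in $\HH$, with orthonormal scores $\zeta_k$ and non-increasing $\lambda_k=\|\mathbf v_k\|$. By \textbf{(A1)}, $V$ is square integrable in every Sobolev norm. Its mean square distance from the best $k$-dimensional subspace thus decays faster than any power of $k$, and so does $\lambda_k$. If $Z$ is symmetric, the two components of $V$ are uncorrelated. We then choose each $\mathbf v_k$ in one of the two summands, and call $k$ \emph{linear} or \emph{quadratic} accordingly.

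Point evaluations span a dense subspace of the dual of $\HH$, so \textbf{(A3)} extends to linear combinations of the $\zeta_k$. Let $m$ be the smaller of $\lfloor N^{1/100}\rfloor$ and the number of scores. Then Lemma \ref{lem:edge} applies to $(\zeta_k)_{k\le m}$. Let $\XX_m$ be the projection of $\XX$ onto the span of $\mathbf v_1,\dots,\mathbf v_m$. By the inequalities of Minkowski and Marcinkiewicz-Zygmund, each moment of $\|\XX^{(n)}\|$ is bounded, and each moment of $\|\XX-\XX_m\|$ is negligible.

Let $\cT\subset\R^{D+1}$ be the product of a maximal $N^{-2}$-separated subset of $\cS$ with $\{-1,1\}$. We write its points as $i=(s,v)$. For $h\in\R^\cT$ let $\|h\|_\Lip$ be the sum of the maximum norm and the Lipschitz constant. For $\mathbf x=(X,W)\in\HH$ and $|\epsilon|\le\delta$ define
\[
 H\mathbf x(s,v)=\tfrac q2W(s,s)+a_\alpha^T\cL'(\fc)W\,,\qquad \sF_\epsilon\mathbf x(s,v)=vX(s)-\epsilon H\mathbf x(s,v)\,,\qquad\varrho(\mathbf x)=\|W\|+\|X\|/q\,.
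\]
Then $\|H\mathbf x\|_\Lip\le Cq\|\mathbf x\|$ and $\|\sF_\epsilon\mathbf x\|_\Lip\le C\|\mathbf x\|$. We abbreviate $\sF=\sF_\delta$. Put $u=q-q^3/(4N)$ for the tGKF band and $u=q-q^3/(2N)$ for the GKF band.

\begin{lemma}\label{lem:linear}
There is a random variable $\tilde M$ such that, outside a negligible event, the band fails to cover if and only if $\tilde M>u$, and
\[
 |\tilde M-M(\sF\XX)|\le Cq\big(1+\varrho(\XX)^2\big)/N\,.
\]
\end{lemma}

\begin{proof}
Write $\XX=(X,W)$ and assume $\|\XX\|\le N^{1/10}$. We have $\hat\fc=\frac N{N-1}(\fc+\delta W-\delta^2X\otimes X)$. The band fails at $s$ if and only if $X(s)^2>\hat q_\alpha^2\,\hat\fc(s,s)$, that is,
\[
 |X(s)|>\hat u\sqrt{1+\delta W(s,s)}\,,\qquad\hat u=\hat q_\alpha\sqrt{N/(N-1+\hat q_\alpha^2)}\,.
\]
By \textbf{(L)}, $\hat L-L=\delta\cL'(\fc)W+O((1+\|\XX\|^2)/N)$. Since $\hat u=\hat q_\alpha-q^3/(2N)+O(q/N)$, Lemma \ref{lem:quantile} gives
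\[
 \hat u\sqrt{1+\delta W(s,s)}=u+\delta H\XX(s,v)+O\big(q(1+\varrho(\XX)^2)/N\big)\,.
\]
Take $\tilde M=u+\max_{\cS}\{|X(s)|-\hat u\sqrt{1+\delta W(s,s)}\}$. Passing from $\cS\times\{-1,1\}$ to $\cT$ changes the maximum of $\sF\XX$ by $O(1/N)$.
\end{proof}

\subsection{The Approximating Gaussian Vectors}
Let $\gamma_1,\gamma_2,\dots$ and $w_i$, $i\in\cT$, be independent standard normal variables, independent of the sample. We realise $G$ as the first component of $\sum_k\gamma_k\mathbf v_k$. Put
\[
 \GG=\sum_{k\le m}\gamma_k\mathbf v_k\,,\qquad U_\epsilon=\sF_\epsilon\GG+N^{-4}w\,,\qquad\Pi_\epsilon(y)=\Prb\big(M(U_\epsilon+y)>u\big)\,.
\]
The term $N^{-4}w$ only serves to make $U_\epsilon$ non-degenerate. Let $e_k=e_k(\epsilon)=\sF_\epsilon\mathbf v_k$ and $h_k=H\mathbf v_k$, so that $\partial_\epsilon e_k=-h_k$. Let $\fm_{\epsilon,y}$ be the measure on $\cT$ with weights $\partial_i\Pi_\epsilon(y)/(q\alpha)$.

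\begin{lemma}\label{lem:approx}
Let $|\epsilon|\le\delta$ and $\|y\|_\infty\le c_1/(8q)$.
\begin{enumerate}
\item[(i)] $\fm_{\epsilon,y}(\cT)\le C$ and $\sum_{i\ne j}|i-j|^2|\partial_{ij}\Pi_\epsilon(y)|\le Cq\alpha$.
\item[(ii)] If $h^1,h^2\in\R^\cT$ are arbitrary and $h^3,\dots,h^k\in\{e_1,\dots,e_m\}$, then
\[
 D^k\Pi_\epsilon(y)[h^1,\dots,h^k]=\alpha q^k\int h^1\cdots h^k\,d\fm_{\epsilon,y}+O\Big(\alpha q^{k-1}\|h^1\|_\Lip\|h^2\|_\Lip\prod_{l\ge3}\big(\|h^l\|_\Lip+q^{-1}\big)\Big)\,.
\]
\item[(iii)] For continuous $f$ on $\cS$ we have $\int f(s)\,d\fm_{\epsilon,y}(s,v)\to\langle f\rangle$ as $\alpha\to0$, uniformly in $N\ge\alpha^{-1/K}$, $|\epsilon|\le\delta$ and $\|y\|_\infty\le N^{-1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varsigma_i$ be the standard deviation of $U_\epsilon(i)$, and put $U=U_\epsilon/\varsigma$. As a function from $\cT$ to $L^2(\Prb)$, the difference $U_\epsilon-vG$ has Lipschitz norm $O(q\delta)$. Hence so do $\varsigma-1$ and $U-vG$. By \textbf{(A2)} and compactness, $\EE(vG(s)-v'G(s'))^2\ge c|(s,v)-(s',v')|^2$. The correlations of $U$ therefore satisfy $1-c_{ij}\ge c|i-j|^2$. It follows that $\|h/\varsigma\|_L\le C\|h\|_\Lip$. Moreover $|e_k/\varsigma|_\Sigma\le1$, because $e_k/\varsigma=\EE[\gamma_kU]$.

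We have $\EE\|U\|_\infty\le C$, and $\|U-vG\|_\infty\le N^{-1/3}$ outside a negligible event. By \eqref{eq:tail}, $\Prb(\|G\|_\infty>q-2c_1/q)\le C\alpha$. This probability is also at most $\Prb(\|G\|_\infty>q_0/2)<1$. So Lemma \ref{lem:gauss} applies to $U$. Now $\Pi_\epsilon(y)=\Pi(\tilde y)$ with $\tilde y_i=q-(u-y_i)/\varsigma_i$, and $\|\tilde y\|_\infty\le2\|y\|_\infty+Cq^2\delta$. This gives (i) and (ii).

For (iii) take any sequence of parameters with $\alpha\to0$ along which $\fm_{\epsilon,y}$ converges weakly on $\cS\times\{-1,1\}$. Since $qN^{-1/4}\to0$, Lemma \ref{lem:gauss}(i) and \eqref{eq:tail} show that the limit has mass at least one. They also show that, for every open cube $A$ with closure in $O$, it gives $A\times\{v\}$ mass at most $\vol(A)/(2\vol(\cS))$. The limit is thus dominated by the product of the normalized volume on $\cS$ and the uniform law on $\{-1,1\}$, and so it equals this product.
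\end{proof}

\subsection{Adding and Removing the Noise}
Let $\eta_1,\eta_2,\dots$ be i.i.d., symmetric and independent of everything else, with all moments finite and characteristic function supported in $[-1,1]$. As a density one can take the normalized square of the Fourier transform of a smooth even bump function. Put
\[
 \Xi=\frac2{c_0}\sum_{k\le m}k\,\eta_k\mathbf v_k\,,\qquad\theta=\sF\Xi\,,\qquad\fe=\frac{\alpha q^2\tau^2}N\,.
\]
Each moment of $\|\Xi\|$ is bounded. Since $\sum k^{-2}<4$, for each fixed integer $j\ge1$ the coordinate vector of $j\delta\Xi$ is an admissible $\eta$ in Lemma \ref{lem:edge}.

The non-linearity of the maximum is measured by
\[
 \omega(x,a)=\max_{i,j\in\cT}\big\{x_i+x_j+a|i-j|\big\}-2M(x)\ \in[0,Ca]\,.
\]
Let $i^*$ and $i'$ be maximisers of $x$ and $x+h$, and let $\|h\|_\Lip\le a$. Then
\begin{equation}\label{eq:omega}
 0\le M(x+h)-M(x)-h_{i^*}\le\omega(x,a)\,,\qquad a|i'-i^*|\le\omega(x,2a)\,,\qquad\omega(x+h,a')\le2\,\omega(x,a+a')\,.
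\end{equation}
The first two follow by choosing the pair $(i',i^*)$ and using $x_{i'}\ge M(x)-a|i'-i^*|$. The third follows from $M(x+h)\ge M(x)+h_{i^*}$ and $|i-j|\le|i-i^*|+|j-i^*|$. For $\mathbf x\in\HH$ define
\[
 \Theta_a(\mathbf x)=\mathbf 1\{|M(\sF\mathbf x)-u|\le a\}\,\Big(\omega(\sF\mathbf x,a)+a^2q\big(1+\varrho(\mathbf x)^2\big)\Big)\,.
\]
This is non-decreasing in $a$, and by \eqref{eq:omega}
\begin{equation}\label{eq:stable}
 \Theta_a(\mathbf x+\mathbf h)\le C\,\Theta_{a+C\|\mathbf h\|}(\mathbf x)\qquad\text{for }\|\mathbf h\|\le1\,.
\end{equation}

\begin{lemma}\label{lem:conc}
Let $b=4K+8$. For all $t\ge1$ and $0\le n\le N$ we have $\EE\,\Theta_{t\delta}(\XX^{(n)})\le C(t+n)^b\,\delta\,\fe$.
\end{lemma}

\begin{proof}
\emph{The Gaussian case.} We first show that
\begin{equation}\label{eq:concG}
 \EE\,\Theta_a(\GG)\le Ca^3\alpha q^2\tau^2\qquad\text{for }\delta\le a\le CN^{-1/4}\,.
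\end{equation}
Outside a negligible event $\|N^{-4}w\|_\Lip\le\delta$. By \eqref{eq:omega} we may therefore replace $\sF\GG$ by $U_\delta$, after doubling $a$. Let $\mathcal E=\{|M(U_\delta)-u|\le a\}$.

Let $\iota$ run over the $D+1$ coordinate functions on $\cT$, and put $a'=a\sqrt{D+1}$. Then
\[
 \omega(U_\delta,a)\le\sum_\iota\big\{M(U_\delta+a'\iota)+M(U_\delta-a'\iota)-2M(U_\delta)\big\}\,.
\]
Each summand is at most $a'$ times the sum of the jumps in slope of the convex piecewise linear function $t\mapsto M(U_\delta+t\iota)$ on $(-a',a')$. A jump of size $|\iota_i-\iota_j|$ occurs where the lines with indices $i$ and $j$ cross above all the others. On $\mathcal E$ the crossing point $(t,u+z)$ has $|t|,|z|\le Ca$. The change of variables from $(t,z)$ to $(U_\delta(i),U_\delta(j))$ has Jacobian $|\iota_i-\iota_j|$. Hence, by Lemma \ref{lem:approx}(i),
\[
 \EE\big[\omega(U_\delta,a)\mathbf1_{\mathcal E}\big]\le a'\sum_\iota\iint_{|t|,|z|\le Ca}\sum_{i\ne j}(\iota_i-\iota_j)^2\,|\partial_{ij}\Pi_\delta(t\iota-z\mathbf1)|\,dt\,dz\le Ca^3q\alpha\,.
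\]

Put $t_k=1$ if $Z$ is symmetric and $k$ is quadratic, and $t_k=c/q$ otherwise. For small $c$ we have $\|t_ke_k\|_\infty\le c_1/(16q)$ in both cases, and
\[
 1+\varrho(\GG)^2\le C\tau^2\sum_{k\le m}\lambda_k\cosh(t_k\gamma_k)\,.
\]
Weighting by $e^{\pm t_k\gamma_k-t_k^2/2}$ shifts $U_\delta$ by $\pm t_ke_k$. So Lemma \ref{lem:approx}(i) gives $\EE[\cosh(t_k\gamma_k)\mathbf1_{\mathcal E}]\le Caq\alpha$, and \eqref{eq:concG} follows.

\emph{The general case.} If $t+n>N^{1/4}$, the trivial bound $Ct^2$ suffices, since $(t+n)^{b-2}\ge N^{K+3/2}\ge c/(\delta\fe)$. Otherwise consider the event $\|\Xi\|+\sum_{l\le n}\|V_l\|\le C(n+1)$. It has probability at least $1/2$ and is independent of $\XX^{(n)}$. With $a=C(t+n)\delta$ we obtain, up to negligible terms,
\[
 \EE\,\Theta_{t\delta}(\XX^{(n)})\le C\,\EE\,\Theta_a(\XX_m+\delta\Xi)\le C\,\EE\,\Theta_a(\GG+\delta\Xi)\le C\,\EE\big[\Theta_{a+C\delta\|\Xi\|}(\GG)\,\mathbf1\{\|\Xi\|\le N^{1/4}\}\big]\,.
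\]
The first and last steps use \eqref{eq:stable}. The middle step is Lemma \ref{lem:edge} for $\min(1,\Theta_a)$; note that $\Theta_a(\mathbf x)\le1$ for $\|\mathbf x\|\le N^{1/10}$. Now apply \eqref{eq:concG} conditionally on $\Xi$.
\end{proof}

Assumption \textbf{(A4)} enters only in the next two lemmas. For $i=(s,v)\in O\times\{-1,1\}$ let $S_n(i)=v\sum_{l\le n}Z_l(s)$; the formula for $\theta(i)$ also makes sense there. By Fourier inversion, $S_n(i)$ has a density bounded by $C$ when $n\ge n_0$. Put $R=5b+9$, $n_1=2(n_0+b+2)$ and
\[
 g_n(y,i)=\sum_{j=0}^R(-1)^j\binom Rj\,\Prb\big(S_n(i)+j\theta(i)>y\big)\,.
\]

\begin{lemma}\label{lem:g}
For $n\ge n_1$ we have $|g_n|+|\partial_yg_n|+|\nabla_sg_n|\le Cn^{-b-2}(1+|y|)^{-b-1}$.
\end{lemma}

\begin{proof}
Let $\varphi(t)=\EE e^{\mathrm itvZ(s)}$. The difference $\Delta$ of two independent copies of $S_{n_0}(i)$ has bounded density and bounded variance. Hence $1-|\varphi(t)|^{2n_0}=\EE[1-\cos t\Delta]\ge c\min(1,t^2)$.

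The Fourier transform of $g_n$ in $y$ is $\hat g_n=\varphi^n\chi/(\mathrm it)$, where $\chi(t)=\EE(1-e^{\mathrm it\theta(i)})^R$. Let $k\le b+1$ and $l\le1$. The derivatives $\partial_t^k\partial_s^l$ of $\varphi$ and $\chi$ are $O((1+|t|)^l)$, and those of $\chi$ are $O(|t|^{R-k})$ for $|t|\le1$. By Leibniz' rule,
\[
 |\partial_t^k\partial_s^l\hat g_n|\le Cn^{b+2}\,|\varphi(t)|^{n-b-2}\min(1,|t|)^{R-b-2}\,.
\]
The integral of the right side over $|t|\le1$ is $O(n^{b+2-(R-b-1)/2})=O(n^{-b-2})$. By \textbf{(A4)}, the integral over $|t|>1$ is $O(n^{b+2}e^{-cn})$. Fourier inversion gives the claim.
\end{proof}

\begin{lemma}\label{lem:remove}
Let $\pi_j=\Prb\big(M(\sF\XX_m+j\delta\theta+N^{-4}w)>u\big)$. Then
\[
 P_N(\alpha)=\sum_{j=1}^R(-1)^{j-1}\binom Rj\pi_j+O(\fe)\,.
\]
\end{lemma}

\begin{proof}
Let $M_n$ be the maximum of $\sF\XX^{(n)}$, and let $i_n$ be its first maximiser in a fixed ordering of $\cT$. Both are independent of $(Z_1,\dots,Z_n,\Xi)$. Put
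\[
 M_{n,j}=M_n+\delta S_n(i_n)+j\delta\theta(i_n)\,,\qquad d_n=\sum_{j=0}^R(-1)^j\binom Rj\Prb(M_{n,j}>u)\,.
\]

\emph{Step 1: for $n=n_1$ we have $P_N(\alpha)=\Prb(M_{n,0}>u)+O(\fe)$ and $\pi_j=\Prb(M_{n,j}>u)+O(\fe)$, $1\le j\le R$.} Let $A=1+\|\Xi\|+\sum_{l\le n}\|V_l\|$. We discard negligible events, and in particular assume $A,\|\XX^{(n)}\|\le N^{1/10}$. By Lemma \ref{lem:linear} and \eqref{eq:omega}, the variable $\tilde M$ for $j=0$, and the maximum defining $\pi_j$ for $j\ge1$, differ from $M_{n,j}$ by at most
\[
 \omega(\sF\XX^{(n)},C\delta A)+Cq\delta^2A^2\big(1+\varrho(\XX^{(n)})^2\big)\,.
\]
This bound is at most $C\delta A$. If the two variables lie on different sides of $u$, then $|M_n-u|\le C\delta A$, and consequently
\begin{equation}\label{eq:strip}
 |M_{n,j}-u|\le\Theta_{C\delta A}(\XX^{(n)})\,.
\end{equation}
Split the first $n$ observations into two halves. Define $A'$ and $A''$ like $A$, using only the first or only the second half. Since $A\le2\max(A',A'')$, it suffices by symmetry to bound the probability of \eqref{eq:strip} with $2A'$ in place of $A$. Condition on everything except the second half. The right side is then fixed, while $M_{n,j}$ has a density bounded by $C/\delta$. The probability is therefore at most $C\delta^{-1}\EE\,\Theta_{C\delta A'}(\XX^{(n)})$. This is $O(\fe)$ by Lemma \ref{lem:conc}, because $A'$ is independent of $\XX^{(n)}$ and has bounded moments.

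\emph{Step 2: $d_{n_1}=O(\fe)$.} Let $n_1\le n<N$ and write $i_{n+1}=(s,v)$. Integrating out $Z_1,\dots,Z_n$ and $\Xi$ gives $d_n=\EE g_n(y,i_n)$ and $d_{n+1}=\EE g_n(y',i_{n+1})$, where
\[
 y=\frac{u-M_n}\delta\,,\qquad y'=y_0-vZ_{n+1}(s)\,,\qquad y_0=\frac{u-M_{n+1}}\delta\,.
\]
Now let $A=1+\|V_{n+1}\|$, which is independent of $\XX^{(n+1)}$. Both $y$ and $y'$ are within $CA$ of $y_0$. Applying \eqref{eq:omega} with $h=\delta\sF V_{n+1}$, we get
\[
 |y-y'|+|i_n-i_{n+1}|\le C\delta^{-1}\big(\omega(\sF\XX^{(n+1)},C\delta A)+q\delta^2A\big)\,.
\]
By Lemma \ref{lem:g}, $|g_n(y,i_n)-g_n(y',i_{n+1})|$ is at most this quantity times $Cn^{-b-2}A^{b+1}(1+|y_0|)^{-b-1}$. Here we use the derivative bounds when $|i_n-i_{n+1}|<\min(2,\mathrm{dist}(\cS,\partial O))$, and the bound on $|g_n|$ otherwise. Decomposing the range of $|y_0|$ dyadically and using Lemma \ref{lem:conc}, we find
\[
 |d_n-d_{n+1}|\le Cn^{-b-2}\delta^{-1}\sum_{t=1,2,4,\dots}t^{-b-1}\,\EE\big[A^{b+1}\Theta_{CtA\delta}(\XX^{(n+1)})\big]\le Cn^{-2}\fe\,.
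\]
Since $|d_N|\le CN^{-b-2}\le C\fe$, summing over $n$ proves Step 2. The two steps together give the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}
The coefficients in Lemma \ref{lem:remove} sum to one, so it suffices to expand each $\pi_j$. Let $\varkappa$ denote the joint cumulants of the scores, which are bounded by \textbf{(A3)}. With all indices at most $m$, define the tensors
\begin{gather*}
 \sK_3=\sum\varkappa_{k_1k_2k_3}\,e_{k_1}\otimes e_{k_2}\otimes e_{k_3}\,,\qquad\sK_4=\sum\varkappa_{k_1k_2k_3k_4}\,e_{k_1}\otimes\dots\otimes e_{k_4}\,,\\
 \sK'=\sum\varkappa_{k_1k_2k_3}\,e_{k_1}\otimes e_{k_2}\otimes h_{k_3}\,,\qquad\sB=\sum e_k\otimes h_k\,,\qquad\sH=\sum h_k\otimes h_k\,.
\end{gather*}
They are always taken at the same $\epsilon$ as the function $\Pi_\epsilon$ to which they are applied.

\emph{Step 1: six derivatives.} Let $|\epsilon|\le\delta$ and $\|y\|_\infty\le N^{-1/4}$. For each tensor $\mathsf T$ of order $k$ in the table we claim that
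\begin{equation}\label{eq:six}
 D^k\Pi_\epsilon(y)[\mathsf T]=\alpha\int p_{\mathsf T}\,d\fm_{\epsilon,y}+O(\alpha q^3\tau^2)\,.
\end{equation}
The weights in the last row are used in Step 2.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccccc}
 \mathsf T&\sB\otimes\sB&\sB\otimes\sK_3&\sK_3\otimes\sK_3&\sH&\sK'&\sK_4\\\hline
 k&4&5&6&2&3&4\\
 p_{\mathsf T}&\frac14q^6\kappa_3^2&\frac12q^6\kappa_3^2&q^6\kappa_3^2&\frac14q^4(\kappa_4+2)&\frac12q^4(\kappa_4+2)&q^4\kappa_4\\
 \text{weight}&\frac12&-\frac16&\frac1{72}&\frac12&-\frac12&\frac1{24}
\end{array}
\]
Apply Lemma \ref{lem:approx}(ii) to each elementary tensor. In the two unrestricted positions put all factors $h_l$ and, from each cumulant tensor, the factor $e_l$ with the largest index. In every column this takes at most two positions. We have $\|e_l\|_\Lip\le C\lambda_l$, $\|h_l\|_\Lip\le Cq\lambda_l$ and $\sum l^3\lambda_l<\infty$. So the errors sum to $O(\alpha q^5)$ in the first three columns and to $O(\alpha q^3)$ in the last three.

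If $Z$ is symmetric, every non-zero term of $\sB$ and of $\sK_3$ contains a factor $e_l=-\epsilon h_l$ with $l$ quadratic. For it $\|e_l\|_\Lip\le C\lambda_l/q$, so it gains a factor $1/q$ in either kind of position. The first three errors are then $O(\alpha q^3)$ as well.

The main term is $\alpha q^k$ times the integral of the diagonal of $\mathsf T$. Let $\psi=HV$ and $\xi=vZ-\epsilon\psi$. Up to negligible truncation errors, the diagonals of $\sB$, $\sH$ and $\sK'$ are
\[
 \EE[\xi\psi]=\tfrac q2v\kappa_3+O(1/q)\,,\qquad\EE[\psi^2]=\tfrac{q^2}4(\kappa_4+2)+O(1)\,,\qquad\EE[\xi^2\psi]=\tfrac q2(\kappa_4+2)+O(1/q)\,,
\]
and those of $\sK_3$ and $\sK_4$ are $v\kappa_3+O(q\delta)$ and $\kappa_4+O(q\delta)$. Since $\kappa_3=0$ for symmetric $Z$, this proves \eqref{eq:six} in both cases. The same estimates give
\begin{equation}\label{eq:shift}
 |D^2\Pi_\epsilon(y)[h,h]|\le C\alpha q^2\|h\|_\Lip^2\,,\qquad|D^4\Pi_\epsilon(y)[\sK_3\otimes h]|\le C\alpha q^3\tau\|h\|_\Lip\,.
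\end{equation}

\emph{Step 2: the expansion.} Let $y=j\delta\theta$. Lemma \ref{lem:edge} applies to $\pi_j$ with $F(z)=\EE\,\Pi_\delta(y+\sum_kz_ke_k)$, and $F(0)\le C\alpha$. It gives
\[
 \pi_j=\EE\Big[\Pi_\delta(y)+\frac\delta6D^3\Pi_\delta(y)[\sK_3]+\frac{\delta^2}{24}D^4\Pi_\delta(y)[\sK_4]+\frac{\delta^2}{72}D^6\Pi_\delta(y)[\sK_3\otimes\sK_3]\Big]+O(N^{-5/4}\alpha)\,.
\]
The integrand is $O(m^6)$ for every $y$. At negligible cost we may thus replace $y$ by $0$ when $\|y\|_\Lip>N^{-1/4}$, and $y$ remains symmetric. Since $\EE y=0$, Taylor's formula and \eqref{eq:shift} let us put $y=0$ in the first two terms, at the cost $O(\alpha q^3\tau^2/N)$. These terms become $A_0(\delta)+\delta A_1(\delta)$, where
\[
 A_0(\epsilon)=\Pi_\epsilon(0)\,,\qquad A_1(\epsilon)=\tfrac16D^3\Pi_\epsilon(0)[\sK_3]\,.
\]
The flip $v\mapsto-v$ turns $e_k(\epsilon)$ into $-e_k(-\epsilon)$. Hence $\Pi_\epsilon(\sum z_ke_k(\epsilon))$ is invariant under $(\epsilon,z)\mapsto(-\epsilon,-z)$. It follows that $A_0$ is even and $A_1$ is odd. So for some $\epsilon_1,\epsilon_2\in(0,\delta)$,
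\[
 A_0(\delta)+\delta A_1(\delta)=A_0(0)+\delta^2\big(\tfrac12A_0''(\epsilon_1)+A_1'(\epsilon_2)\big)\,.
\]
The heat equation for Gaussian densities reads $\partial_\epsilon\Pi_\epsilon=-D^2\Pi_\epsilon[\sB]$. Together with $\partial_\epsilon e_k=-h_k$ it gives
\[
 A_0''=D^4\Pi_\epsilon(0)[\sB\otimes\sB]+D^2\Pi_\epsilon(0)[\sH]\,,\qquad A_1'=-\tfrac16D^5\Pi_\epsilon(0)[\sB\otimes\sK_3]-\tfrac12D^3\Pi_\epsilon(0)[\sK']\,.
\]
Thus, up to $O(\alpha q^3\tau^2)$, the quantity $N(\pi_j-A_0(0))$ is the sum of the six derivatives of Step 1 with the weights in the table. Each is evaluated at, or averaged over, admissible values of $(\epsilon,y)$.

Outside a negligible event $|M(U_0)-\|G\|_\infty|\le1/N$. By Lemma \ref{lem:approx}(i) and the mean value theorem, for some admissible $y$,
\begin{equation}\label{eq:A0}
 A_0(0)=P_\infty(\alpha)+(q-u)\,q\alpha\,\fm_{0,y}(\cT)+O(q\alpha/N)\,.
\end{equation}

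\emph{Step 3: conclusion.} The measures $\fm_{\epsilon,y}$ have bounded mass. So Lemma \ref{lem:remove}, \eqref{eq:six} and \eqref{eq:A0} give the upper bounds in (ii) and (iii). As $\alpha\to0$, Lemma \ref{lem:approx}(iii) turns each integral into the average $\langle\cdot\rangle$. The coefficient of $\alpha q^6\langle\kappa_3^2\rangle/N$ is
\[
 \tfrac18-\tfrac1{12}+\tfrac1{72}=\tfrac1{18}\,.
\]
For symmetric $Z$ the coefficient of $\alpha q^4/N$ is
\[
 \big(\tfrac18-\tfrac14\big)\langle\kappa_4+2\rangle+\tfrac1{24}\langle\kappa_4\rangle+\frac{N(q-u)}{q^3}\,.
\]
This equals $-\langle\kappa_4\rangle/12$ for the tGKF band and $-(\langle\kappa_4\rangle-3)/12$ for the GKF band. This proves (ii) and (iii).

Since $\alpha q_\alpha^6$ is bounded, (i) follows for $\alpha\ge1/N$. Both $P_N$ and $P_\infty$ are non-decreasing in $\alpha$. At $\alpha=1/N$ they are $O(1/N)$, by \eqref{eq:tail} and (ii). Hence (i) also holds for $\alpha<1/N$.

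The first claim of the corollary is the triangle inequality. On an interval, a non-empty excursion set has Euler characteristic at least one. Therefore $P_\infty(\alpha)\le2\,\EEC(q_\alpha)=\alpha$, and the second claim follows from (i).\qed

\subsection{Proof of Proposition \ref{prop:lattice}}
Let $Z(s)=\xi\cos s+\xi'\sin s$, where $\xi,\xi'$ are independent Rademacher variables. Take $O=(-1/2,1)$, $q_0=1$ and $\cS=[0,\ell]$, with $\ell\le1/2$ to be chosen. Then \textbf{(A1-3)} hold and $L=(1,\ell)$. The constants below do not depend on $\ell$.

Let $X$, $X'$ and $X''$ be $\delta$ times the sums of $\xi_n$, $\xi_n'$ and $\xi_n\xi_n'$. Let $x_N$ be a possible value of $X$ nearest to $2$, and put
\[
 \mathcal E=\{X=x_N\,,\ -1\le X'\le-1/2\,,\ |X''|\le10\}\,.
\]
Given the $\xi_n$, both $X'$ and $X''$ are normalized Rademacher sums. By Stirling's formula, the central limit theorem and Chebyshev's inequality, $\Prb(\mathcal E)\ge c\delta$ for large $N$.

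On $\mathcal E$ the sample covariance matrix $\hat\Sigma$ of $(\xi,\xi')$ is $I+O(\delta)$. So the studentized process differs from $x_N\cos s+X'\sin s$ by $O(\delta)$ in $\cC^1$, and it is positive and decreasing on $\cS$. Its maximum modulus is therefore the deterministic number $t_N=x_N\sqrt{(N-1)/(N-x_N^2)}$. Moreover, with $\mathbf e(s)=(\cos s,\sin s)^T$,
\[
 \hat L_1=\int_0^\ell\frac{\sqrt{\det\hat\Sigma}}{\mathbf e(s)^T\hat\Sigma\,\mathbf e(s)}\,ds=\ell\,(1+O(\delta))\,.
\]
We have $\EEC'\le-\phi$ on $[0,\infty)$, and the estimated EEC is decreasing there. Hence, for large $N$, $|\hat q_\alpha-q_\alpha|<C_1\ell\delta$ on $\mathcal E$ whenever $1\le q_\alpha\le3$.

Choose $\alpha_\pm$ with $q_{\alpha_\pm}=t_N\pm C_1\ell\delta$. The two bands are nested, and on $\mathcal E$ only the wider one covers. Thus $P_N(\alpha_-)-P_N(\alpha_+)\ge c\delta$. On the other hand, $\|G\|_\infty$ is the product of a Rayleigh variable and an independent positive factor, so its density is at most $C$ on $[1,3]$. Thus $P_\infty(\alpha_-)-P_\infty(\alpha_+)\le C\ell\delta$. For small $\ell$ it follows that $|P_N-P_\infty|\ge c\delta/4$ at $\alpha_-$ or at $\alpha_+$.\qed

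\end{document}
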